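\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\title{Sharp heat kernel asymptotics on arbitrary isoradial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the heat kernel on an isoradial graph of mesh size $h$ with the Gaussian kernel. For all times $t>0$ and all vertices at distance $r$, the logarithm of their ratio is $O(h^2/t+h^2r^4/t^3)$. The constant is absolute, no condition on the angles is needed, and both terms are optimal. In the critical regime, where $t$ is proportional to $h$, we show that the possible exponential decay rates fill exactly the interval between a Poissonian and the Gaussian rate.
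\end{abstract}
\maketitle

\section{Introduction}
At short times, heat kernels on manifolds and on graphs detect different distances. On a complete Riemannian manifold, $-2t\log p_t(x,y)$ tends to the squared geodesic distance \cite{Var}. On a fixed graph, $\log p_t(x,y)/\log t$ tends to the number of edges of a shortest path \cite{KLMST,Ste}. Schwarz, Sturm and Wardetzky \cite{SSW} found both phenomena on isoradial graphs $\Gamma_h$ of mesh size $h\to0$ at times $t=h^\beta\tau$. Assuming the bounded-angle property, they proved
\begin{equation}\label{eq:varadhan}
\lim_{h\to0}-2t\log p^h_t(x,y)=|x-y|^2
\end{equation}
for $0<\beta<1$, and a formula of the second kind for $\beta>1$. They left the case $\beta=1$ untreated and suggested that a local central limit theorem should hold. We remove the angle condition from \eqref{eq:varadhan}, replace the limit by an estimate with optimal error at all scales, and treat $\beta=1$.

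More precisely, let $g_t(z)=(2\pi t)^{-1}\ee^{-|z|^2/2t}$. Theorem~\ref{thm:main} states that on \emph{every} isoradial graph, for all $t>0$ and all vertices $u,v$,
\begin{equation}\label{eq:main}
\left|\log\frac{p^h_t(u,v)}{g_t(u-v)}\right|\le C\Big(\frac{h^2}{t}+Q\Big),\qquad Q:=\frac{|u-v|^2}{t}\min\Big\{1,\frac{h^2|u-v|^2}{t^2}\Big\},
\end{equation}
with an absolute constant $C$. Hence \eqref{eq:varadhan} holds whenever $t\to0$ and $t/h\to\infty$, and $p^h_t/g_t\to1$ if $t/h^{2/3}\to\infty$. The term $h^2/t$ is attained on the square lattice for $t\gg h^2$. Once it dominates $1+h^2/t$, the term $Q$ is attained on every graph with bounded angles (Theorem~\ref{thm:bounds}). Thus neither threshold can be improved for any family with bounded angles. For $\beta=1$ and $r=|x-y|>0$, Theorem~\ref{thm:critical} shows that the set of limit points of $-h\log p^h_{h\tau}(x,y)$, over all families of isoradial graphs, is exactly
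\[
\Big[\tau\Psi\Big(\frac r\tau\Big),\ \frac{r^2}{2\tau}\Big],\qquad \Psi(a):=a\arsinh a-\sqrt{1+a^2}+1 .
\]
For a given family the limit need not exist, and we do not give a formula for it when it does.

To prove \eqref{eq:main}, we tilt the heat kernel exponentially so that $v$ becomes a typical endpoint, and compare it with a Gaussian in $L^2$. The Laplacian is exact on quadratic polynomials, so the leading error is cubic. This error changes sign when an edge is reversed, and a summation by parts gains one more order. The angles never enter, because the functional inequalities we need are inherited from the plane through the dual faces.

Several tools are borrowed. Tilting heat semigroups is due to Davies \cite{Dav87}, and Fourier splitting to Nash \cite{Nash} and Schonbek \cite{Sch}. The translation estimate in Lemma~\ref{lem:split} comes from finite volume analysis \cite{EGH}. Our lower bounds use Nash's logarithmic functional \cite{Nash,FS}, with a moving weight in the spirit of Norris and Stroock \cite{NS}.

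For translation invariant symmetric walks and $|u-v|\ll t/h$, estimates of the form \eqref{eq:main} are classical \cite[Section~2.3]{LL}. Large deviations on periodic graphs are studied in \cite{KS}. The rate $\Psi$ was found by Pang \cite{Pang} and Davies \cite{Dav93}, see also \cite{BHY,KR}, and our upper bound \eqref{eq:poisson} is a version of theirs. Two-sided Gaussian bounds with non-matching constants follow from volume doubling and a Poincar\'e inequality \cite{Del}. For isoradial graphs with bounded angles, such bounds appear in \cite[Section~7]{Oka}.

Potential theory on isoradial graphs goes back to Duffin \cite{Duf} and was developed in \cite{Ken,CS}, usually under an angle condition. For the Dirichlet problem, convergence without such a condition is known even on orthodiagonal maps \cite{GJN,Pec}.

\section{Preliminaries}
\subsection{Isoradial graphs}
We identify $\mathbb C$ with $\R^2$. An \emph{isoradial graph} $\Gamma=(V,E)$ of mesh size $h$ is the graph of a locally finite edge-to-edge tiling of the plane by convex polygons. Each polygon is inscribed in a circle of diameter $h$ and contains the center of this circle in its interior. The dual edge $e^*$ joins the centers of the two faces adjacent to $e$. The segments $e$ and $e^*$ are the diagonals of a rhombus of side $h/2$, so they are orthogonal, bisect each other, and have length at most $h$.

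The dual faces $D_x$, $x\in V$, tile the plane. Each $D_x$ is a convex polygon with $x$ in its interior and with corners at distance $h/2$ from $x$. We denote its area by $A_x$. Put
\[
\ell=\ell(\Gamma):=\inf_{e\in E}|e|/h\in[0,1].
\]
The following half of the bounded-angle property is used only to show that our results are sharp.

\begin{assumption}\label{ass}
The family $(\Gamma_h)_{h>0}$ satisfies $\inf_h\ell(\Gamma_h)>0$.
\end{assumption}

Lemmas and propositions are stated for $h=1$; the general case follows by scaling. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are absolute unless stated otherwise.

\subsection{Geometric Graph Laplacian}
With $\omega_e=|e^*|/|e|$, the Laplacian is
\[
\Delta f(x)=\frac1{A_x}\sum_{y\sim x}\omega_{xy}(f(y)-f(x)),\qquad L:=\tfrac12\Delta .
\]
We write $\ip fg=\sum_xA_xf(x)g(x)$, without complex conjugation, and $\|\cdot\|_q$ for the corresponding $L^q$ norms. Orient each edge from $x_e$ to $y_e$, and let $e$ also denote the vector $y_e-x_e$. In sums over the neighbors $y$ of $x$, we write $e=y-x$. Put $\nabla_ef=f(y_e)-f(x_e)$ and
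\[
\E(f,g)=\sum_e\omega_e\nabla_ef\,\nabla_eg,\qquad \E(f)=\E(f,f),\qquad J(f)=\sum_e\omega_e|e|^2|\nabla_ef| .
\]
Let $\Hh=\{f\in L^2:\E(f)<\infty\}$. The first two identities below are those of \cite[Lemma~2.2]{CS}.

\begin{lemma}\label{lem:moments}
For $x\in V$ and $\xi\in\R^2$,
\[
\sum_{y\sim x}\omega_e\,e=0,\qquad \sum_{y\sim x}\omega_e(\xi\cdot e)^2=2A_x|\xi|^2,\qquad \int_{D_x}(z-x)\,dz=\frac1{12}\sum_{y\sim x}\omega_e|e|^2e .
\]
In particular, $\sum_{y\sim x}\omega_e|e|^2=4A_x$.
\end{lemma}
\begin{proof}
The side $e^*$ of $D_x$ has midpoint $x+e/2$, and $\omega_ee$ is its outer normal of length $|e^*|$. The first two identities are the divergence theorem for constant and linear fields. For the third, the triangle spanned by $x$ and $e^*$ has area $\omega_e|e|^2/4$ and centroid $x+e/3$.
\end{proof}

Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:CS}
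J(f)\le4\|f\|_1,\qquad \sum_e\omega_e|e|^2|\nabla_ef|\big(|a(x_e)|+|a(y_e)|\big)\lesssim\E(f)^{1/2}\|a\|_2 .
\end{equation}
We also use that $\sum_xA_xa(x)\asymp\int a$ if $a>0$ and $|\nabla\log a|\lesssim1$.

\begin{lemma}\label{lem:consist}
Let $\Phi$ be a Gaussian function on $\R^2$, let $\nabla^2\Phi$ be its Euclidean Laplacian, and put $\Phi_j(x)=\sup_{|z-x|\le1}|D^j\Phi(z)|$. If $\ip{|\psi|}{\Phi_3+\Phi_4}<\infty$, then
\begin{equation}\label{eq:consist}
\big|\ip{\psi}{L\Phi-\tfrac12\nabla^2\Phi}\big|\lesssim\sum_e\omega_e|e|^2|\nabla_e\psi|\,\Phi_3(x_e)+\ip{|\psi|}{\Phi_4}.
\end{equation}
Moreover, $|\ip1\Phi-\int\Phi|\lesssim\ip1{\Phi_2}$.
\end{lemma}
\begin{proof}
Let $m_e$ be the midpoint of $e$. Taylor's formula and Lemma~\ref{lem:moments} give
\begin{align*}
A_x\big(L\Phi-\tfrac12\nabla^2\Phi\big)(x)&=\frac1{12}\sum_{y\sim x}\omega_eD^3\Phi(m_e)[e,e,e]+O(A_x\Phi_4(x)),\\
\int_{D_x}\Phi-A_x\Phi(x)&=\frac1{12}\sum_{y\sim x}\omega_e|e|^2\,\nabla\Phi(m_e)\cdot e+O(A_x\Phi_2(x)).
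\end{align*}
In both sums, the terms change sign when $x$ and $y$ are exchanged. Multiply the first line by $\psi(x)$, and sum each line over $x$.
\end{proof}

For $f$ on $V$, let $\tilde f$ equal $f(x)$ on $D_x$, and let $\hat f(\eta)=\int\tilde f(z)\ee^{i\eta\cdot z}dz$.

\begin{lemma}\label{lem:split}
For $f\in\Hh$ and $s>0$,
\[
\|f\|_2^2\le\frac s6\,\E(f)+B_s(f),\qquad B_s(f):=\int_{|\eta|\le C(s^{-1}+s^{-1/2})}|\hat f(\eta)|^2d\eta .
\]
\end{lemma}
\begin{proof}
Fix $z$ with $|z|=r$. For almost every $a$, the segment $[a,a+z]$ passes through dual faces $D_{x_0},\dots,D_{x_n}$, and the edges $e_j=x_j-x_{j-1}$ satisfy $e_j\cdot z>0$. Since $\sum_je_j\cdot z=(x_n-x_0)\cdot z\le r(r+1)$,
\[
|\tilde f(a+z)-\tilde f(a)|^2\le r(r+1)\sum_j\frac{(\nabla_{e_j}f)^2}{e_j\cdot z}.
\]
The points $a$ for which the segment crosses $e^*$ form a set of area $\omega_e|e\cdot z|$. Hence $\int|\tilde f(a+z)-\tilde f(a)|^2da\le r(r+1)\E(f)$. Plancherel's theorem and averaging over $|z|=r$ yield $\int_{|\eta|\ge1/r}|\hat f|^2\lesssim r(r+1)\E(f)$. Take $r=c\min\{s,\sqrt s\}$ with $c$ small.
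\end{proof}

We apply this lemma as follows. If $Y(s)=\|F_s\|_2^2$, then
\begin{equation}\label{eq:ode}
Y'\le-\tfrac12\E(F_s)+b(s)\quad\Longrightarrow\quad(s^3Y)'\le3s^2B_s(F_s)+s^3b(s).
\end{equation}

\subsection{Discrete Heat Kernels}
Let $X$ be the continuous-time walk with generator $L$. By Lemma~\ref{lem:moments} and stopping at exit times of balls, it does not explode and $\mathbb E_u|X_t-u|^2\le2t$. The heat kernel $p_t(u,v)=\mathbb P_u[X_t=v]/A_v$ is symmetric. For mesh size $h$ we denote it by $p^h$; then $p^h_t(u,v)=h^{-2}p_{t/h^2}(u/h,v/h)$, where $p$ belongs to the rescaled graph. For arbitrary $x,y\in\mathbb C$, the value $p_t^h(x,y)$ is taken at nearest vertices, which lie within distance $h/2$.

For $\xi\in\R^2$ and $u\in V$, define the \emph{tilted kernel}
\[
f_s=f_s^{\xi,u}:=\theta_s\,p_s(u,\cdot),\qquad\theta_s(z)=\ee^{\xi\cdot(z-u)-s|\xi|^2/2},\qquad c_s:=u+s\xi .
\]
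Its Euclidean counterpart is $\theta_s(z)g_s(z-u)=g_s(z-c_s)$. It solves $\partial_sf_s=L_\xi f_s$ with $L_\xi=\ee^{\xi\cdot x}L\,\ee^{-\xi\cdot x}-|\xi|^2/2$, and the semigroup property reads
\begin{equation}\label{eq:CK}
\ip{f^{\xi,u}_{t/2}}{f^{-\xi,v}_{t/2}}=\ee^{\xi\cdot(v-u)-t|\xi|^2/2}\,p_t(u,v).
\end{equation}

The jump rates may be unbounded, but this causes no difficulty. By Lemma~\ref{lem:moments}, Lipschitz cutoffs show that finitely supported functions are dense in $\Hh$. By the same lemma, the form of $-L_\xi$ differs from $\E/2$ by terms bounded by $C_\xi(\E(f)^{1/2}\|g\|_2+\|f\|_2\E(g)^{1/2}+\|f\|_2\|g\|_2)$. So $L_\xi$ generates an analytic semigroup on $L^2$, which is the limit of the semigroups killed outside finite sets. In particular $s\mapsto f_s$ is $C^1$ from $(0,\infty)$ to $\Hh$.

For a complex vector $k\in\mathbb C^2$, with the dot product extended bilinearly, put
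\[
W_k(x):=\ee^{-k\cdot x}L\ee^{k\cdot x}-\frac{k\cdot k}2=\frac1{2A_x}\sum_{y\sim x}\omega_e\Big(\ee^{k\cdot e}-1-k\cdot e-\frac{(k\cdot e)^2}2\Big).
\]

\begin{lemma}\label{lem:tilt}
Let $H=\cosh|\xi|-1$. For real $\phi\in\Hh$, in the sense of forms,
\begin{equation}\label{eq:energy}
2\ip\phi{L_\xi\phi}\le-\E(\phi)+(2H-|\xi|^2)\|\phi\|_2^2 ,
\end{equation}
and $\|f_s\|_1\le\ee^{2sH-s|\xi|^2/2}$. If $|\operatorname{Re}k|\le2$ and $F\in L^1$, then
\begin{equation}\label{eq:W}
|\ip F{W_k}|\lesssim|k|^3J(F)+|k|^4\|F\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Expanding the form gives
\[
2\ip\phi{L_\xi\phi}+|\xi|^2\|\phi\|_2^2=-\sum_e\omega_e\cosh(\xi\cdot e)(\nabla_e\phi)^2+\sum_x\phi(x)^2\sum_{y\sim x}\omega_e(\cosh(\xi\cdot e)-1).
\]
Since $\cosh(\xi\cdot e)-1\le H(\xi\cdot e)^2/|\xi|^2$, Lemma~\ref{lem:moments} yields \eqref{eq:energy}. In the same way $W_\xi+|\xi|^2/2\le\ee^{|\xi|}-1-|\xi|\le2H$. So $\ee^{\xi\cdot X_s-2sH}$ is a supermartingale, which bounds $\|f_s\|_1$. Finally, $A_xW_k(x)=\frac1{12}\sum_{y\sim x}\omega_e(k\cdot e)^3+O(A_x|k|^4)$, and the cubic terms are antisymmetric in $x$ and $y$.
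\end{proof}

\section{Euclidean Limit}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that \eqref{eq:main} holds for every isoradial graph of mesh size $h$, all $t>0$ and all $u,v\in V$.
\end{theorem}

Passing to nearest vertices changes $|x-y|^2$ by $O(h)$ on compact sets, so the theorem has the following consequence.

\begin{corollary}\label{cor:main}
Let $(\Gamma_h)_{h>0}$ be any family of isoradial graphs. For $x,y$ in a compact set $K$ and $h\le t\le1$,
\[
-2t\log p^h_t(x,y)=|x-y|^2+2t\log(2\pi t)+O_K(h+h^2/t^2).
\]
In particular, \eqref{eq:varadhan} holds if $t\to0$ and $t/h\to\infty$, and $p^h_t(x,y)/g_t(x-y)\to1$ if $t/h^{2/3}\to\infty$.
\end{corollary}

Section~\ref{ssec:llt} treats the range in which the right side of \eqref{eq:main} is small. Section~\ref{ssec:lower} adds a lower bound for short times and completes the proof by chaining.

\subsection{Local limit theorem}\label{ssec:llt}

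\begin{proposition}\label{prop:llt}
Let $t\ge2$ and suppose that $\xi=(v-u)/t$ satisfies $t|\xi|^4\le2$. Then
\[
\frac{p_t(u,v)}{g_t(u-v)}=1+O\big(t^{-1}+t|\xi|^4\big).
\]
\end{proposition}

We begin with a priori bounds on the tilted kernel.

\begin{lemma}\label{lem:L2}
For all $\xi$ and $s>0$, with $H=\cosh|\xi|-1$,
\begin{equation}\label{eq:crude}
\|f_s\|_2^2\lesssim(1+s^{-1}+H)^2\,\ee^{s(2H-|\xi|^2)} .
\end{equation}
If $|\xi|\le2$ and $T\ge1$, then
\begin{equation}\label{eq:L2}
\|f_T\|_2\lesssim T^{-1/2}\ee^{CT|\xi|^4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F_s=\ee^{-s(H-|\xi|^2/2)}f_s$ and $Y=\|F_s\|_2^2$. By Lemma~\ref{lem:tilt}, $Y'\le-\E(F_s)$ and $\|F_s\|_1\le\ee^{sH}$. For $s\le1/H$ we thus have $B_s(F_s)\lesssim s^{-2}+s^{-1}$, and \eqref{eq:ode} gives $Y\lesssim s^{-2}+s^{-1}$. Since $Y$ is nonincreasing, \eqref{eq:crude} follows.

Now let $|\xi|\le2$, so that $0\le 2H-|\xi|^2\lesssim|\xi|^4$. Put $\varepsilon=\min\{1,|\xi|^2+1/T\}$ and $q=1+\varepsilon$. We first bound $\|f_s\|_q$. By monotone convergence, we may kill the walk outside a finite set for this step. The weighted AM--GM inequality gives
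\[
qa^{q-1}b\le(2-q)b^q+2(q-1)(ab)^{q/2}\qquad(a,b\ge0),
\]
with equality for $a=b$. The off-diagonal entries of $L_\xi$ are nonnegative, and $\ip{L_\xi F}1=\ip F{W_\xi}$. With $\phi=f_s^{q/2}$, we therefore get from \eqref{eq:CS}, \eqref{eq:energy} and \eqref{eq:W}
\begin{align*}
\frac d{ds}\|f_s\|_q^q&\le(2-q)\ip{\phi^2}{W_\xi}+2\varepsilon\ip\phi{L_\xi\phi}\\
&\le C|\xi|^3\E(\phi)^{1/2}\|\phi\|_2+C|\xi|^4\|\phi\|_2^2-\varepsilon\E(\phi)\le C'|\xi|^4\|f_s\|_q^q .
\end{align*}
The last step uses $|\xi|^6/\varepsilon\le4|\xi|^4$. Since $\|f_1\|_1+\|f_1\|_2\lesssim1$, we obtain $\|f_s\|_q\lesssim\ee^{Cs|\xi|^4}$ for $s\ge1$.

For $1\le s\le T$, the H\"older and Hausdorff--Young inequalities give
\[
B_s(F_s)\lesssim s^{-1+2\varepsilon}\|f_s\|_q^2\lesssim s^{-1}\ee^{CT|\xi|^4},
\]
because $\varepsilon\log T\le1+|\xi|^2\sqrt T\le2+T|\xi|^4$. Integrating \eqref{eq:ode} over $[1,T]$ proves \eqref{eq:L2}.
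\end{proof}

\begin{lemma}\label{lem:L1}
If $T\ge1$ and $T|\xi|^4\le1$, then $\sup_{s\le T}\|f_s\|_1\lesssim1$ and $\int_0^TJ(f_s)\,ds\lesssim\sqrt T$.
\end{lemma}
\begin{proof}
For $s\le1$, we have $J(f_s)\le4\|f_s\|_1\lesssim1$ by Lemma~\ref{lem:tilt}. Let $1\le\sigma\le T$ and $s\in[\sigma,2\sigma]$. Let $\zeta$ run over the four vectors of length $\sigma^{-1/2}$ parallel to the axes. Then $f_s=a_sS_s$, where
\[
S_s=\sum_\zeta f_s^{\xi+\zeta,u},\qquad a_s(z)=\ee^{s/2\sigma}\Big(\sum_\zeta\ee^{\zeta\cdot(z-c_s)}\Big)^{-1}.
\]
We have $|\nabla\log a_s|\le\sigma^{-1/2}$ and $\|a_s\|_2\lesssim\sqrt\sigma$. Since $|\xi+\zeta|\le2$ and $\sigma|\xi+\zeta|^4\le16$, the bounds \eqref{eq:L2} and \eqref{eq:energy} give $\|S_s\|_2\lesssim\sigma^{-1/2}$ and $\int_\sigma^{2\sigma}\E(S_s)\,ds\lesssim\sigma^{-1}$. Hence $\|f_s\|_1\lesssim1$. By the product rule and \eqref{eq:CS},
\[
J(f_s)\lesssim\sqrt\sigma\,\E(S_s)^{1/2}+\sigma^{-1/2},\qquad\text{so}\qquad\int_\sigma^{2\sigma}J(f_s)\,ds\lesssim\sqrt\sigma .
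\]
Sum over dyadic $\sigma$.
\end{proof}

We can now compare $f_s$ with $G_s:=g_s(\cdot-c_s)$. Put
\[
\delta_s=s^{-1}+s|\xi|^4,\qquad\chi_s(\eta)=\sum_xA_xf_s(x)\ee^{i\eta\cdot(x-c_s)} .
\]

\begin{lemma}\label{lem:approx}
If $T\ge1$ and $T|\xi|^4\le1$, then for all $\eta\in\R^2$,
\begin{equation}\label{eq:approx}
\big|\chi_T(\eta)-\ee^{-T|\eta|^2/2}\big|\lesssim\delta_T+T|\eta|^4,\qquad\|f_T-G_T\|_2^2\lesssim\delta_T/T .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Characteristic function:} With $k=\xi+i\eta$, we have
\[
\chi_s(\eta)=\ee^{-s(|\xi|^2/2+i\xi\cdot\eta)}\,\mathbb E_u\ee^{k\cdot(X_s-u)}.
\]
Dynkin's formula applies, since $W_k$ is bounded and $\sup_{s\le T}\ee^{\xi\cdot X_s}$ is integrable; for the latter, use the maximal inequality for the supermartingale of Lemma~\ref{lem:tilt} with $2\xi$. It gives
\[
\partial_s\chi_s=-\tfrac12|\eta|^2\chi_s+\ip{F_s}{W_k},\qquad F_s(x)=f_s(x)\ee^{i\eta\cdot(x-c_s)},\qquad\chi_0=1 .
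\]
Here $J(F_s)\le J(f_s)+4|\eta|\|f_s\|_1$. By \eqref{eq:W} and Lemma~\ref{lem:L1},
\[
\big|\chi_T-\ee^{-T|\eta|^2/2}\big|\lesssim|k|^3\sqrt T+|k|^4T\lesssim T^{-1}+T|k|^4 .
\]

\emph{$L^2$ estimate:} Let $1\le s\le T$, $\psi_s=f_s-G_s$ and $Y=\|\psi_s\|_2^2$. By \eqref{eq:L2}, $Y\lesssim1/s$. We have
\[
\partial_s\psi_s=L_\xi\psi_s+R_s,\qquad R_s=\theta_s\big(L-\tfrac12\nabla^2\big)\Phi,\qquad\Phi=g_s(\cdot-u).
\]
Put $\lambda=|\xi|+s^{-1/2}\le2$ and $\gamma_s(z)=s^{-1}\ee^{-|z-c_s|/\sqrt s}$, so that $\lambda^4\lesssim\delta_s/s$ and $\|\gamma_s\|_2\lesssim s^{-1/2}$. From $|D^jg_s(z)|\lesssim(|z|/s+s^{-1/2})^jg_s(z)$ and $\theta_s\Phi=G_s$, we get $\theta_s\Phi_j\lesssim\lambda^j\gamma_s$ for $j\le4$. Also
\[
|\nabla_e(\theta_s\psi_s)|\lesssim\theta_s(x_e)\big(|\nabla_e\psi_s|+|\xi||\psi_s(x_e)|\big).
\]
Hence \eqref{eq:consist}, applied to $\theta_s\psi_s$, and \eqref{eq:CS} yield
\[
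|\ip{\psi_s}{R_s}|\lesssim s^{-1/2}\big(\lambda^3\E(\psi_s)^{1/2}+\lambda^4Y^{1/2}\big).
\]
Combining this with \eqref{eq:energy} and $Y\lesssim1/s$, we find $Y'\le-\frac12\E(\psi_s)+C\delta_s/s^2$.

It remains to bound the low frequencies $|\eta|\lesssim s^{-1/2}$. By Lemma~\ref{lem:L1}, $|\hat f_s-\ee^{i\eta\cdot c_s}\chi_s|\lesssim|\eta|$. Moreover $\int|\tilde G_s-G_s|\lesssim s^{-1/2}$. The first part of the proof thus gives $|\hat\psi_s(\eta)|\lesssim s^{-1/2}+\delta_s\lesssim\delta_s^{1/2}$, and so $B_s(\psi_s)\lesssim\delta_s/s$. Now \eqref{eq:ode} reads $(s^3Y)'\lesssim1+s^2|\xi|^4$. Integrate over $[1,T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:llt}]
Let $T=t/2$, $f=f_T^{\xi,u}$ and $f'=f_T^{-\xi,v}$. Both are approximated by the same Gaussian $G=g_T(\cdot-\frac{u+v}2)$. By \eqref{eq:CK},
\[
\frac{p_t(u,v)}{2\pi t\,g_t(u-v)}=\ip f{f'}=\ip fG+\ip{f'}G-\ip GG+\ip{f-G}{f'-G}.
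\]
The last term is $O(\delta_T/T)$ by \eqref{eq:approx}. Fourier inversion and \eqref{eq:approx} give
\[
\ip fG=\frac1{(2\pi)^2}\int\chi_T(\eta)\ee^{-T|\eta|^2/2}d\eta=\frac1{2\pi t}+O(\delta_T/T),
\]
and the same holds for $f'$. Finally, $\ip GG=(2\pi t)^{-1}+O(T^{-2})$ by Lemma~\ref{lem:consist} with $\Phi=G^2$.
\end{proof}

\subsection{Gaussian lower bound}\label{ssec:lower}
For a center $m\in\R^2$ and a scale $R\ge1$, let
\[
\varphi(z)=\sech\frac{z_1-m_1}R\,\sech\frac{z_2-m_2}R,\qquad Z=\ip1\varphi\asymp R^2,\qquad\rho=\varphi/Z .
\]
Then $|D^j\varphi|\lesssim R^{-j}\varphi$ for $j=1,2$. Put $\rho_e=\min\{\rho(x_e),\rho(y_e)\}$ and $\V(w)=\sum_e|e^*|\rho_e|\nabla_ew|$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:rho}
\sum_e\omega_e\rho_e|e|^2\le2,\qquad\sum_e\omega_e\rho_e(\xi\cdot e)^2\le|\xi|^2,\qquad\V(w)^2\le2\sum_e\omega_e\rho_e(\nabla_ew)^2 .
\end{equation}
Since $\varphi\le1$, Jensen's inequality for the probability weights $A_x\rho(x)$ gives
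\begin{equation}\label{eq:jensen}
\log p_t(u,v)\ge\ip\rho{\log p_{t/2}(u,\cdot)}+\ip\rho{\log p_{t/2}(v,\cdot)}+2\log R-C .
\end{equation}
The next three lemmas are proved at the end of the section.

\begin{lemma}\label{lem:poincare}
Let $w$ be bounded and $\bar w=\ip\rho w$. Then $\ip\rho{|w-\bar w|}\lesssim R\,\V(w)$. If $R=1$, then also $|w(o)-\bar w|\lesssim\V(w)$ for every vertex $o$ with $|o-m|\le3$.
\end{lemma}

\begin{lemma}\label{lem:nash}
Let the center of $\rho=\rho_s$ move with constant velocity $\xi$. For $o\in V$ and $\varepsilon>0$, let $w_s=\log(p_s(o,\cdot)+\varepsilon)$, $b_e=\nabla_ew_s$ and $N(s)=\ip{\rho_s}{w_s}$. Then
\[
N'(s)\ge\sum_e\omega_e\rho_e\big(\cosh b_e-1+a_eb_e\big),\qquad a_e=\xi\cdot e-\frac{\nabla_e\rho}{2\rho_e}+r_e,
\]
for some numbers $r_e$ with $|r_e|\lesssim|e||\xi|/R$.
\end{lemma}

\begin{lemma}\label{lem:short}
For every $T_0\ge1$ there is a constant $C_0$, depending only on $T_0$, such that $p_t(u,v)\ge\ee^{-C_0/t}$ whenever $t\le T_0$ and $|u-v|\le3$.
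\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=1$ and $\xi=(v-u)/t$, so that $Q=t\min\{|\xi|^2,|\xi|^4\}$. By Proposition~\ref{prop:llt}, there is an absolute $\varepsilon_0\in(0,\frac12)$ such that \eqref{eq:main} holds, and $p_t\ge g_t/2$, whenever $t^{-1}+Q\le\varepsilon_0$. It therefore suffices to prove
\[
\big|\log\big(p_t(u,v)/g_t(u-v)\big)\big|\lesssim1+t^{-1}+Q .
\]

\emph{Upper bound:} If $t\ge2$ and $|\xi|\le1$, then \eqref{eq:CK} and \eqref{eq:L2} give $p_t/g_t\lesssim\ee^{CQ}$. Otherwise $t+t|\xi|^2\lesssim1+Q$. In this case we use $p_t\lesssim(1+t^{-1})^2$, which is \eqref{eq:CK} and \eqref{eq:crude} with zero tilt.

\emph{Lower bound:} We cut $[0,t]$ into $n$ steps of length $T=t/n$. In the Chapman--Kolmogorov sum we keep only paths whose $j$th intermediate vertex lies within a distance $d\ge1$ of $u+jT\xi$. The vertices in such a ball have total weight at least $\pi(d-\frac12)^2\ge\pi d^2/4$. The increments have the form $T\xi+z_j$ with $|z_j|\le2d$ and $\sum_jz_j=0$. Let $T_0=266/\varepsilon_0$.

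Suppose first that $t\ge T_0$ and $|\xi|^2\le1/T_0$. Take $n=\max\{1,\lceil T_0Q\rceil\}$ and $d=\sqrt T$. Then $T\ge T_0/2$ and $T|\xi|^4\le1/T_0$, so $T^{-1}+T|\xi+z_j/T|^4\le\varepsilon_0$. Hence $p_T\ge g_T/2$ at every step. Since $\sum_j|T\xi+z_j|^2/2T\le t|\xi|^2/2+2n$,
\[
p_t(u,v)\ge(\pi T/4)^{n-1}(4\pi T)^{-n}\ee^{-t|\xi|^2/2-2n}\ge\ee^{-Cn}g_t(u-v),
\]
and $n\lesssim1+Q$.

In the remaining case $t|\xi|^2\lesssim1+Q$. Take $n=\max\{1,\lceil|u-v|\rceil\}$ and $d=1$. Then $T\le T_0$, and the increments have length at most $3$. Lemma~\ref{lem:short} gives
\[
\log p_t(u,v)\ge-Cn/T=-Cn^2/t\ge-C'(t^{-1}+t|\xi|^2).
\]
Since $-\log g_t\ge\log t\ge-1/t$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
We have $\int_a^\infty\sech\le2\sech a$ for $a\ge0$. So a function $w$ of locally bounded variation on $\R$ satisfies
\[
\int|w(a)-w(0)|\sech(a/R)\,da\le2R\int\sech(a/R)\,|dw|(a).
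\]
Apply this to $\tilde w$ in each coordinate. As $\tilde w$ jumps by $\nabla_ew$ across $e^*$, we get
\[
Z^{-2}\iint|\tilde w(z)-\tilde w(z')|\varphi(z)\varphi(z')\,dz\,dz'\lesssim R\,\V(w).
\]
This implies the first claim.

For the second, let $n_e(r)$ be the number of points of $e^*$ at distance $r$ from $o$. Then $\int n_e(r)\,dr\le|e^*|$. For $r<1/2$, the circle of radius $r$ around $o$ meets the interior of $D_o$, because the corners of $D_o$ are at distance $1/2$ from $o$. For almost every such $r$, it follows that $|\tilde w-w(o)|\le\sum_en_e(r)|\nabla_ew|$ almost everywhere on this circle. Integrating gives $\int_{|z-o|<1/2}|\tilde w-w(o)|\lesssim\V(w)$. The first claim gives the same bound with $\bar w$ in place of $w(o)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nash}]
Write $p=p_s(o,\cdot)$. The function $w_s$ is bounded and has finite energy, and $\rho/(p+\varepsilon)\in\Hh$. Summation by parts yields
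\begin{align*}
\ip\rho{\partial_sw_s}=\Big\langle\frac\rho{p+\varepsilon},Lp\Big\rangle&=\frac12\sum_e\omega_e\big[\rho(x_e)(\ee^{b_e}-1)+\rho(y_e)(\ee^{-b_e}-1)\big]\\
&\ge\sum_e\omega_e\big[\rho_e(\cosh b_e-1)-\tfrac12b_e\nabla_e\rho\big],
\end{align*}
where we used $\ee^{\pm b}-1\mp b\ge0$.

Next, $\ip{\partial_s\rho}{w_s}=-Z^{-1}\ip{\xi\cdot\nabla\varphi}{w_s-N}$. We replace $A_x\nabla\varphi(x)$ by $\int_{D_x}\nabla\varphi$. By Lemma~\ref{lem:poincare}, the error is
\[
O\big(|\xi|R^{-2}\ip\rho{|w_s-N|}\big)=O\big(|\xi|R^{-1}\V(w_s)\big).
\]
Since $\V(w_s)<\infty$, the divergence theorem on the dual faces, with a cutoff, gives
\[
-\frac1Z\int(\tilde w_s-N)\,\xi\cdot\nabla\varphi=\sum_eb_e\frac{\xi\cdot e}{Z|e|}\int_{e^*}\varphi=\sum_e\omega_e\rho_eb_e\,\xi\cdot e+O\big(|\xi|R^{-1}\V(w_s)\big).
\]
As $\V(w_s)=\sum_e\omega_e\rho_e|e||b_e|$, both errors can be absorbed into $r_e$.
\end{proof}

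\begin{proof}[Proof of Lemma~\ref{lem:short}]
Constants may depend on $T_0$ here. Take $R=1$, $m=u$, $\xi=0$ and $o\in\{u,v\}$ in Lemma~\ref{lem:nash}. Then $|a_e|\lesssim|e|$, and \eqref{eq:rho} gives
\[
N'\ge\tfrac14\sum_e\omega_e\rho_eb_e^2-C\ge\tfrac18\V(w_s)^2-C .
\]
For $s\le T_0$, the walk $X_{s/2}$ started at $o$ lies within distance $\sqrt{2T_0}$ of $o$ with probability at least $1/2$. Hence $p_s(o,o)=\|p_{s/2}(o,\cdot)\|_2^2\ge c$, that is, $w_s(o)\ge-C_1$. By Lemma~\ref{lem:poincare}, $M=-C_1-N$ satisfies $M'\le C-c\max\{M,0\}^2$. Comparison with the supersolution $\sqrt{C/c}+1/(cs)$ shows that $N(s)\ge-C'/s$ for $s\le T_0$, uniformly in $\varepsilon$. Let $\varepsilon\downarrow0$ and apply \eqref{eq:jensen}.
\end{proof}

\section{Critical Regime}
We now turn to times proportional to $h$. Note that $\Psi(a)=\sup_b(ab-\cosh b+1)$.

\begin{theorem}[Critical regime]\label{thm:critical}
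Let $(\Gamma_h)_{h>0}$ be any family of isoradial graphs, $\tau>0$ and $r=|x-y|>0$. Then
\[
\tau\Psi\Big(\frac r\tau\Big)\le\liminf_{h\to0}-h\log p^h_{h\tau}(x,y)\le\limsup_{h\to0}-h\log p^h_{h\tau}(x,y)\le\frac{r^2}{2\tau}.
\]
Every number between the two bounds, including the bounds themselves, is the limit for some family. Under Assumption~\ref{ass}, the last inequality is strict.
\end{theorem}

We deduce this from two bounds that hold at all scales.

\begin{theorem}\label{thm:bounds}
For every isoradial graph of mesh size $h$, all $t>0$, $u,v\in V$ and $\vartheta\in(0,\frac14]$,
\begin{gather}
p^h_t(u,v)\le\frac C{h^2}\Big(1+\frac{h^2+h|u-v|}t\Big)^2\exp\Big(-\frac t{h^2}\Psi\Big(\frac{h|u-v|}t\Big)\Big),\label{eq:poisson}\\
\log\frac{p^h_t(u,v)}{g_t(u-v)}\ge(c\ell^2-C\vartheta)\,Q-C\vartheta^{-3}\Big(1+\frac{h^2}t\Big).\label{eq:gain}
\end{gather}
\end{theorem}

If $\ell>0$, then \eqref{eq:main} and \eqref{eq:gain} show that $\log(p_t^h/g_t)$ is comparable to $Q$ as soon as $Q$ exceeds a large multiple of $1+h^2/t$, with constants depending only on $\ell$. Both thresholds in Corollary~\ref{cor:main} are therefore sharp.

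\begin{corollary}\label{cor:sharp}
Suppose Assumption~\ref{ass} holds, $x\ne y$ and $t=t(h)\to0$. Then \eqref{eq:varadhan} holds if and only if $t/h\to\infty$. If $t/h^{2/3}\to0$, then $p^h_t(x,y)/g_t(x-y)\to\infty$.
\end{corollary}
\begin{proof}
Constants may depend on the family and on $x,y$ here. Use \eqref{eq:gain} with a small fixed $\vartheta$ at the nearest vertices. For small $h$, it gives
\[
\log\frac{p^h_t(x,y)}{g_t(x-y)}\ge c\min\Big\{\frac1t,\frac{h^2}{t^3}\Big\}-C\Big(1+\frac ht\Big).
\]
If $t/h$ is bounded along a sequence, the right side is eventually at least $c'/t$, so \eqref{eq:varadhan} fails. If $t/h^{2/3}\to0$, the right side tends to infinity. The remaining implication is Corollary~\ref{cor:main}.
\end{proof}

\begin{example}\label{ex}
Let $\Gamma_h=ah\mathbb Z\times bh\mathbb Z$ with $a,b>0$ and $a^2+b^2=1$. The coordinates of $X$ are independent simple random walks with jump rates $(ah)^{-2}$ and $(bh)^{-2}$. By \cite[Theorem~3.5]{Pang}, the rate one walk on $\mathbb Z$ is at $n$ at time $\sigma$ with probability
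\[
\ee^{-\sigma}I_n(\sigma)\asymp(1+\sigma+|n|)^{-1/2}\ee^{-\sigma\Psi(n/\sigma)},
\]
where $I_n$ is the modified Bessel function. Hence, uniformly in $a,b\ge h$,
\begin{equation}\label{eq:rect}
-h\log p^h_{h\tau}(0,r)=\frac\tau{a^2}\Psi\Big(\frac{ar}\tau\Big)+O_{r,\tau}\Big(h\log\frac1h\Big).
\end{equation}
Alternating between two values of $a$ shows that the critical limit may fail to exist, even with bounded angles. If instead $a=h^\beta$ and $t=h^\beta\tau$, the same estimate gives \eqref{eq:varadhan} at $(x,y)=(0,r)$ for every $\beta>0$. So the angle condition cannot be dropped from the result of \cite{SSW} for $\beta>1$.

Finally, for $a=b$, the expansion of $I_0$ at infinity gives $2\pi t\,p^h_t(0,0)=1+h^2/8t+O(h^4/t^2)$. Thus the term $h^2/t$ in \eqref{eq:main} cannot be improved.
\end{example}

The proof of \eqref{eq:gain} keeps the full function $\cosh$ in Lemma~\ref{lem:nash}. For vectors and for scalars, write $\kappa(\xi)=\min\{|\xi|^2,|\xi|^4\}$.

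\begin{lemma}\label{lem:gain}
In the setting of Lemma~\ref{lem:nash},
\[
N'(s)\ge-\frac{|\xi|^2}2+c\ell^2\kappa(\xi)-C\Big(\frac1{R^2}+\frac{|\xi|^2}R\Big).
\]
\end{lemma}
\begin{proof}
Since $\Psi''(a)=(1+a^2)^{-1/2}$, we have $\Psi(a)\le a^2/2-c\kappa(a)$. Minimizing over $b_e$ in Lemma~\ref{lem:nash} gives
\[
N'\ge-\frac12\sum_e\omega_e\rho_ea_e^2+c\sum_e\omega_e\rho_e\kappa(a_e).
\]
We have $|\nabla_e\rho|\lesssim|e|\rho_e/R$. Moreover $\sum_e\omega_e(\xi\cdot e)\nabla_e\rho=0$, by the first identity of Lemma~\ref{lem:moments} and a cutoff. Expanding the square and using \eqref{eq:rho}, we obtain
\[
\sum_e\omega_e\rho_ea_e^2\le|\xi|^2+C(R^{-2}+|\xi|^2/R).
\]

For the second sum, note that $|a_e-\xi\cdot e|\le C_2|e|(1+|\xi|)/R$. If $C_2(1+|\xi|)/R\ge|\xi|/4$, then $\kappa(\xi)\le|\xi|^2\lesssim R^{-2}+|\xi|^2/R$, and we are done. Otherwise call $e$ \emph{good} if $|\xi\cdot e|\ge|\xi||e|/2$. Good edges satisfy $|a_e|\ge|\xi||e|/4$, and hence $\kappa(a_e)\gtrsim\ell^2|e|^2\kappa(\xi)$. At a vertex $x$, the other edges contribute at most $A_x|\xi|^2$ to $\sum_{y\sim x}\omega_e(\xi\cdot e)^2=2A_x|\xi|^2$. So the good edges at $x$ satisfy $\sum\omega_e|e|^2\ge A_x$. Summing against $\rho$ gives $\sum_e\omega_e\rho_e\kappa(a_e)\gtrsim\ell^2\kappa(\xi)$.
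\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $h=1$. By \eqref{eq:CK} and \eqref{eq:crude}, for every $\xi$,
\[
p_t(u,v)\lesssim(1+t^{-1}+H)^2\,\ee^{tH-\xi\cdot(v-u)} .
\]
Take $\xi$ in the direction of $v-u$ with $\sinh|\xi|=|u-v|/t$. Then $H\le|u-v|/t$, and \eqref{eq:poisson} follows.

For \eqref{eq:gain}, let $\xi=(v-u)/t$, so that $Q=t\kappa(\xi)$. Put $s_0=\vartheta t$ and $R^2=s_0+\vartheta^{-2}$. We use Lemma~\ref{lem:nash} with $o=u$ and with $\rho_s$ centered at $u+s\xi$. Write $z=x-u-s_0\xi$. Since $\kappa(\xi+\xi')\lesssim\kappa(\xi)+|\xi'|^2$, Theorem~\ref{thm:main} gives
\[
\log p_{s_0}(u,x)\ge-\log(2\pi s_0)-\frac{s_0|\xi|^2}2-\xi\cdot z-C\Big(\frac{1+|z|^2}{s_0}+s_0\kappa(\xi)\Big).
\]
We have $\ip{\rho_{s_0}}{|z|^2}\lesssim R^2$. Also $|\ip{\rho_{s_0}}z|\lesssim1$, by comparison with the integral $\int\varphi\,z=0$. Finally $|\xi|\le1+s_0^{-1}+s_0\kappa(\xi)$. Therefore
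\[
N(s_0)\ge-\log s_0-\frac{s_0|\xi|^2}2-C\Big(\frac{R^2}{s_0}+\vartheta Q\Big).
\]
Integrate Lemma~\ref{lem:gain} from $s_0$ to $t/2$ and let $\varepsilon\downarrow0$. Then do the same from $v$ with velocity $-\xi$. At time $t/2$ the two weights coincide, so \eqref{eq:jensen} gives
\[
\log\frac{p_t(u,v)}{g_t(u-v)}\ge\log\frac{tR^2}{s_0^2}+c\ell^2Q-C\Big(\frac{R^2}{s_0}+\vartheta Q+\frac t{R^2}+\frac{t|\xi|^2}R\Big).
\]
The first term on the right is nonnegative. We have $R^2/s_0=1+\vartheta^{-3}/t$ and $t/R^2\le1/\vartheta$. If $|\xi|\ge1$, then $t|\xi|^2/R\le\vartheta Q$. If $|\xi|\le1$, then $t|\xi|^2/R\le\sqrt{Q/\vartheta}\le\vartheta Q+\vartheta^{-2}$. This proves \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Apply Theorem~\ref{thm:bounds} with $t=h\tau$ at the vertices nearest to $x$ and $y$. The first inequality follows from \eqref{eq:poisson}. In \eqref{eq:gain}, we have $hQ\to\tau\kappa(r/\tau)$. Letting $h\to0$ and then $\vartheta\to0$ gives
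\[
\limsup_{h\to0}-h\log p^h_{h\tau}(x,y)\le\frac{r^2}{2\tau}-c\,\tau\kappa\Big(\frac r\tau\Big)\inf_h\ell(\Gamma_h)^2 .
\]
This is the last inequality, and it is strict under Assumption~\ref{ass}.

To realize all values, move the lattices of Example~\ref{ex} rigidly so that $0$ and $r$ go to $x$ and $y$. The main term in \eqref{eq:rect} is continuous in $a$. It tends to $r^2/2\tau$ as $a\to0$ and to $\tau\Psi(r/\tau)$ as $a\to1$. Fixed values of $a$ thus give every interior point of the interval, and the choices $a=h$ and $b=h$ give the two endpoints.
\end{proof}

\end{document}
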